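\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\intr}{\int_{\R^d}}
\newcommand{\avg}{\frac1N\sum_{i=1}^N}

\title[Mean-field limits without characteristics]{Mean-field limits without characteristics: a short passage from particles to macroscopic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Carrillo and Choi that derives the pressureless Euler-alignment system from Newtonian particles. One explicit test function replaces the analysis of characteristics, and one substitution takes care of all the nonlocal forces. The same two inequalities yield their small inertia limit, for every positive damping coefficient instead of a large one.
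\end{abstract}

\maketitle

\section{Introduction}

We consider $N$ particles with positions $x_i(t)\in\R^d$ and velocities $v_i(t)\in\R^d$ that move according to
\begin{equation}\label{par}
\begin{aligned}
\dot x_i&=v_i,\qquad i=1,\dots,N,\\
\e_N\dot v_i&=-\gamma v_i-\nabla V(x_i)-\frac1N\sum_{j=1}^N\nabla W(x_i-x_j)+\frac1N\sum_{j=1}^N\psi(x_i-x_j)(v_j-v_i).
\end{aligned}
\end{equation}
The parameters are the inertia $\e_N>0$ and the damping $\gamma\ge0$. The forces come from an external potential $V$, a pair potential $W$, and Cucker--Smale alignment \cite{CS07} with an even weight $\psi\ge0$. Both $\nabla W$ and $\psi$ are bounded and Lipschitz. No bound on $V$ will be used.

Our aim is to simplify the derivation by Carrillo and Choi \cite{CC21} of two continuum models from \eqref{par}. For $\e_N=1$ and nearly monokinetic data, the limit $N\to\infty$ is the Euler-alignment system
\begin{equation}\label{euler}
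\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)=-\gamma\rho u-\rho\nabla V-\rho\nabla W\star\rho+\rho\intr\psi(x-y)(u(y)-u(x))\rho(y)\,dy.
\end{aligned}
\end{equation}
For $\gamma>0$ and $\e_N\to0$, it is the aggregation equation
\begin{equation}\label{agg}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\\
&\gamma\rho u=-\rho\nabla V-\rho\nabla W\star\rho+\rho\intr\psi(x-y)(u(y)-u(x))\rho(y)\,dy.
\end{aligned}
\end{equation}

\subsection{Mean-field limits: from empirical measures to monokinetic states}

A solution of \eqref{par} is described by its empirical measures
\[
\mu^N_t:=\avg\delta_{(x_i(t),v_i(t))},\qquad \rho^N_t:=\avg\delta_{x_i(t)}.
\]
The convergence of $\mu^N$ to a solution of a Vlasov equation is classical for regular forces \cite{BH77,D79}; for alignment models see \cite{HL09,HT08}. To reach \eqref{euler} or \eqref{agg}, one compares $\mu^N$ with the monokinetic measure $\rho\delta_u=\rho(x,t)\delta_{u(x,t)}(v)$. This requires a measure of the error in velocity and one of the error in density. Set
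\[
\|g\|_{BL}:=\max\{\|g\|_{L^\infty},\mathrm{Lip}(g)\},\qquad
d_{BL}(\mu,\nu):=\sup_{\|\phi\|_{BL}\le1}\int\phi\,d(\mu-\nu),
\]
where $\phi$ is real-valued. The errors used in \cite{CC21}, and here, are
\begin{equation}\label{ED}
w_i(t):=v_i(t)-u(x_i(t),t),\qquad E(t):=\Big(\avg|w_i(t)|^2\Big)^{1/2},\qquad D(t):=d_{BL}(\rho^N_t,\rho_t).
\end{equation}
Thus $E^2=\int|v-u|^2\,d\mu^N$ is twice the modulated kinetic energy.

For Coulomb and Riesz forces without alignment, Duerinckx and Serfaty \cite[Appendix]{S20} combined this energy with a modulated potential energy. Figalli and Kang \cite{FK19} combined a relative energy with a Wasserstein distance to derive the Euler-alignment system from a kinetic equation, and their approach was developed in \cite{CCJ21,C21}. Particle limits for pure alignment are also treated by Shvydkoy \cite{Sh21} and, in a Lagrangian formulation, by Carrillo, Choi and Tadmor \cite{CCT26}. For zero inertia limits of kinetic equations we refer to \cite{FS15,FST16}.

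\subsection{Purpose, tools and simplifications}

In \cite{CC21}, as in \cite{C21,FK19}, the density error is estimated along characteristics. The proof of \cite[Proposition 2.2]{CC21} constructs the flow of $u$ and represents $\rho$ as a push-forward through the Jacobian formula. It then uses one Gr\"onwall argument for the Lipschitz constant of the flow and another for the distance between particles and characteristics. The energy estimate \cite[Proposition 2.1]{CC21} goes through a chain of decompositions of the alignment term, and two further Gr\"onwall arguments join the two propositions.

We keep the quantities \eqref{ED} but replace both propositions.
\begin{itemize}
\item[(a)] \emph{No flow is needed.} We test the continuity equation on a short interval $[s,t]$ against the explicit function $\phi(x+\int_\tau^tu(x,r)\,dr)$, with $u$ mollified. This gives $D'\le LD+E$, where $L$ bounds $\|u\|_{BL}$. The argument uses no representation formula for $\rho$, no optimal coupling, and no solution of an auxiliary differential equation.
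\item[(b)] \emph{The forces are estimated together.} After the substitution $v_i=u(x_i)+w_i$, the nonlocal terms that do not contain $w$ form the integral of a single bounded Lipschitz kernel. The terms that contain $w$ are dissipative and need no estimate.
\end{itemize}
The two resulting differential inequalities are added, and Gr\"onwall's lemma is applied once. The constants are explicit, and the large damping assumed in \cite[Theorem 1.2]{CC21} becomes unnecessary.

The test function in (a) is an approximate solution of the adjoint equation, so the argument is a variant of Holmgren's duality method; see \cite{CG22} for duality applied to continuity equations. Replacing a flow by one Euler step is familiar from \cite[Section 8.4]{AGS08} and, for the bounded Lipschitz norm, from \cite{DGMS21}. Time derivatives of Kantorovich--Rubinstein distances are computed in \cite{Se17}. The sign in (b) is the usual Cucker--Smale dissipation \cite{CS07,HT08}, applied to $w_i$ instead of $v_i$.

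\subsection{Main results and outline}

We work with the solution classes of \cite{CC21}.

\begin{definition}\label{def}
Let $T>0$. Let $\rho\in C([0,T];\mathcal P(\R^d))$ be a narrowly continuous curve of probability densities, positive for $t<T$, and let $u\in L^\infty(0,T;W^{1,\infty}(\R^d))$. The pair $(\rho,u)$ is called
\begin{itemize}
\item[(i)] a classical solution of \eqref{euler} if it satisfies \eqref{euler} pointwise;
\item[(ii)] a strong solution of \eqref{agg} if it satisfies \eqref{agg} pointwise and $\pa_tu\in L^\infty(\R^d\times(0,T))$.
\end{itemize}
\end{definition}

As usual, it is understood that $u$ is continuous on $\R^d\times[0,T]$ and that the continuity equation also holds in distributions. In case (i), $u$ is differentiable for $0<t<T$, although Remark \ref{rem:lip} shows how to do without this. In both cases we put
\[
L:=\sup_{0\le t\le T}\|u(\cdot,t)\|_{BL},\qquad M:=\|\nabla W\|_{BL}+3L\|\psi\|_{BL}.
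\]

The first result is \cite[Theorem 1.1]{CC21}, with an explicit constant.

\begin{theorem}\label{thm1}
Let $\{(x_i,v_i)\}_{i=1}^N$ solve \eqref{par} on $[0,T]$ with $\e_N=1$, and let $(\rho,u)$ be a classical solution of \eqref{euler} with initial data $(\rho_0,u_0)$. Then, for $0\le t\le T$,
\begin{equation}\label{stab1}
\int|v-u(x,t)|^2\,d\mu^N_t+d_{BL}^2(\rho^N_t,\rho_t)
\le e^{(2L+M+1)t}\Big(\int|v-u_0(x)|^2\,d\mu^N_0+d_{BL}^2(\rho^N_0,\rho_0)\Big).
\end{equation}
If the right-hand side tends to zero as $N\to\infty$, then
\begin{equation}\label{conv}
\avg v_i\,\delta_{x_i}\to\rho u,\qquad \avg(v_i\otimes v_i)\,\delta_{x_i}\to\rho u\otimes u,\qquad \mu^N\to\rho\delta_u.
\end{equation}
These limits hold componentwise in $d_{BL}$, uniformly on $[0,T]$, and weakly-$*$ in $L^\infty(0,T;\mathcal M)$, where $\mathcal M$ is the space of finite Radon measures.
\end{theorem}

The second result extends \cite[Theorem 1.2]{CC21} from large $\gamma$ to all $\gamma>0$.

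\begin{theorem}\label{thm2}
Let $\gamma>0$ and $\e_N>0$. Let $\{(x_i,v_i)\}_{i=1}^N$ solve \eqref{par} on $[0,T]$, and let $(\rho,u)$ be a strong solution of \eqref{agg}. Set $R:=\|\pa_tu\|_{L^\infty}+L^2$ and $\lambda:=2L+2(M+1)^2/\gamma$. Then, for $0\le t\le T$,
\begin{equation}\label{stab2}
\e_NE^2(t)+D^2(t)+\gamma\int_0^tE^2(s)\,ds\le e^{\lambda t}\Big(\e_NE^2(0)+D^2(0)+\frac{2R^2t}{\gamma}\,\e_N^2\Big).
\end{equation}
In particular, if $E^2(0)+D(0)\le C_0\e_N$, then
\[
D^2(t)+\int_0^tE^2(s)\,ds\le C\e_N^2\qquad\text{and}\qquad E^2(t)\le C\e_N
\]
with $C$ independent of $N$ and $\e_N$. If moreover $\e_N\to0$, then \eqref{conv} holds.
\end{theorem}

\begin{remark}
The first estimate of \cite[Theorem 1.2]{CC21} follows from \eqref{stab2} by dropping $\e_NE^2(t)$, and the second by dropping the integral and dividing by $\e_N$. As in \cite{CC21}, both theorems take the solutions as given. That paper also contains an existence theory and extensions to Coulomb and Riesz potentials based on \cite{S20}. These are separate results, which we do not revisit.
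\end{remark}

We prove Theorem \ref{thm1} in Section \ref{sec2} and Theorem \ref{thm2} in Section \ref{sec3}. The proofs use no result from the works cited above.

\section{Mean-field limit: from particles to the Euler-alignment system}\label{sec2}

\subsection{Proof of Theorem \ref{thm1}: the stability estimate}

In the two propositions below, $\e_N>0$ is arbitrary and $(\rho,u)$ is a solution of either kind in Definition \ref{def}. We often omit the time variable. For a probability measure $\nu$, define
\[
F[\nu](x):=-\gamma u(x)-\nabla V(x)+\intr K(x,y)\,\nu(dy),\qquad K(x,y):=\psi(x-y)(u(y)-u(x))-\nabla W(x-y).
\]
Since $\rho>0$, the momentum equation in \eqref{euler} reads $\pa_tu+u\cdot\nabla u=F[\rho]$, and the second equation in \eqref{agg} reads $F[\rho]=0$. We first compare the force on the particles with $F[\rho]$.

\begin{proposition}\label{prop:force}
We have
\[
\avg w_i\cdot\big(\e_N\dot v_i-F[\rho](x_i)\big)\le MDE-\gamma E^2.
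\]
\end{proposition}

\begin{proof}
Substituting $v_j=u(x_j)+w_j$ in the right-hand side of \eqref{par} gives
\begin{equation}\label{subst}
\e_N\dot v_i-F[\rho](x_i)=\intr K(x_i,y)\,(\rho^N-\rho)(dy)-\gamma w_i+\frac1N\sum_{j=1}^N\psi(x_i-x_j)(w_j-w_i).
\end{equation}
Take the scalar product with $w_i$ and average over $i$. The product rule gives $\|K(x,\cdot)\|_{BL}\le M$, so the integral contributes at most $MD\,\frac1N\sum_i|w_i|\le MDE$. Since $\psi$ is even and nonnegative, the last term contributes
\[
-\frac1{2N^2}\sum_{i,j=1}^N\psi(x_i-x_j)|w_i-w_j|^2\le0.\qedhere
\]
\end{proof}

It remains to control the growth of $D$.

\begin{proposition}\label{prop:dens}
The function $D$ is Lipschitz on $[0,T]$, and $D'\le LD+E$ almost everywhere.
\end{proposition}

\begin{proof}
Let $\sigma:=\rho^N-\rho$, which has total variation at most $2$. Fix $0\le s<t\le T$ and put $h:=t-s$. Let $\zeta(x,\tau)$ be a bounded $C^1$ function with bounded derivatives. Apply the chain rule to $\zeta(x_i(\tau),\tau)$, average over $i$, and subtract the weak form of the continuity equation:
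\begin{equation}\label{weak}
\Big[\intr\zeta\,d\sigma_\tau\Big]_{\tau=s}^{\tau=t}=\int_s^t\avg w_i\cdot\nabla\zeta(x_i,\tau)\,d\tau+\int_s^t\!\intr(\pa_\tau\zeta+u\cdot\nabla\zeta)\,d\sigma_\tau\,d\tau.
\end{equation}
Compact support of $\zeta$ is not required, because $u$ is bounded and $\rho$ has mass one.

By mollification, the supremum defining $D$ may be restricted to $\phi\in C^1$ with $\|\phi\|_{BL}\le1$. Taking $\zeta=\phi$ in \eqref{weak} gives $|D(t)-D(s)|\le(\max E+2L)h$, so $D$ is Lipschitz.

Now let $u_h$ be the mollification of $u$ in $x$ at scale $h$, so that $|u-u_h|\le Lh$ and $\mathrm{Lip}(u_h(\cdot,\tau))\le L$. Take
\[
\zeta(x,\tau):=\phi\Big(x+\int_\tau^tu_h(x,r)\,dr\Big),\qquad s\le\tau\le t.
\]
Then $\zeta(\cdot,t)=\phi$ and $\|\zeta(\cdot,\tau)\|_{BL}\le1+Lh$. Since $|\nabla\phi|\le1$, we also have
\[
|\pa_\tau\zeta+u\cdot\nabla\zeta|\le\Big|u(x,\tau)-u_h(x,\tau)+\int_\tau^t\big(u(x,\tau)\cdot\nabla\big)u_h(x,r)\,dr\Big|\le(L+L^2)h.
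\]
Inserting these bounds in \eqref{weak} and taking the supremum over $\phi$, we get
\[
D(t)\le(1+Lh)\Big(D(s)+\int_s^tE(\tau)\,d\tau\Big)+2(L+L^2)h^2.
\]
Subtract $D(s)$, divide by $h$, and let $t\downarrow s$. As $E$ is continuous, the claim follows.
\end{proof}

\begin{proof}[Proof of \eqref{stab1}]
The chain rule and the momentum equation give
\begin{equation}\label{chain}
\dot w_i=\dot v_i-F[\rho](x_i)-(w_i\cdot\nabla)u(x_i).
\end{equation}
By \eqref{subst} this is bounded in time, so $E^2$ is Lipschitz. The last term in \eqref{chain} has modulus at most $L|w_i|$. Propositions \ref{prop:force} and \ref{prop:dens} therefore yield
\[
\frac{d}{dt}(E^2+D^2)\le2(MDE+LE^2)+2D(LD+E)\le(2L+M+1)(E^2+D^2)
\]
almost everywhere, and Gr\"onwall's lemma gives \eqref{stab1}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}: convergence of the measures}\label{sec:conv}

This step follows \cite[Section 2.2]{CC21}, with the three limits treated together. For a test function $g(x,v)$, write $G(x):=g(x,u(x))$. Then
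\begin{equation}\label{split}
\int g\,d(\mu^N-\rho\delta_u)=\avg\big(g(x_i,u(x_i)+w_i)-g(x_i,u(x_i))\big)+\intr G\,d(\rho^N-\rho).
\end{equation}
Let $g$ be $\phi(x)v^k$, $\phi(x)v^kv^l$ or $\varphi(x,v)$, where $v^k$ denotes a component of $v$ and $\|\phi\|_{BL},\|\varphi\|_{BL}\le1$. In each case the $i$th summand has modulus at most $|w_i|^2+(1+2L)|w_i|$, and $\|G\|_{BL}\le3(1+L)^2$. Hence \eqref{split} is bounded by
\[
E^2+(1+2L)E+3(1+L)^2D,
\]
which tends to zero uniformly on $[0,T]$ by \eqref{stab1}. This proves \eqref{conv} in $d_{BL}$.

All components of the measures in \eqref{conv} have total variation at most $1+2L^2+2E^2$, and compactly supported Lipschitz functions are dense in $C_0$. So the limits hold against $C_0$ at each time. By dominated convergence they hold against $L^1(0,T;C_0)$, which completes the proof of Theorem \ref{thm1}. \qed

\begin{remark}\label{rem:lip}
Differentiability of $u$ was used only in \eqref{chain}. It suffices instead that $V\in C^1$ and that $\pa_tu+u\cdot\nabla u=F[\rho]$ in distributions. Indeed, $u$ and $F[\rho]$ are then continuous and $\nabla u$ is bounded. The space-time mollifications $u^h$ therefore satisfy $\pa_tu^h+u\cdot\nabla u^h\to F[\rho]$ locally uniformly. Applying the chain rule to $u^h$ and letting $h\to0$ gives
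\[
\Big|u(x_i(t),t)-u(x_i(s),s)-\int_s^tF[\rho](x_i)\,d\tau\Big|\le L\int_s^t|w_i|\,d\tau.
\]
Thus $w_i$ is Lipschitz and $|\dot w_i-\dot v_i+F[\rho](x_i)|\le L|w_i|$ almost everywhere, which is all that the proof needs.
\end{remark}

\begin{remark}
If $\psi$ is not even or changes sign, the last term of \eqref{subst} contributes at most $2\|\psi\|_{L^\infty}E^2$ in Proposition \ref{prop:force}. Theorem \ref{thm1} then holds with the rate $2L+M+1+4\|\psi\|_{L^\infty}$.
\end{remark}

\section{Joint small inertia and mean-field limit: from particles to aggregation}\label{sec3}

Only the derivative of $u$ along a particle path has to be reconsidered.

\begin{proof}[Proof of Theorem \ref{thm2}]
Now $F[\rho]=0$ and $u$ is Lipschitz in $(x,t)$. Hence $w_i$ is Lipschitz and, for almost every $t$,
\[
|\dot w_i-\dot v_i|=\Big|\frac d{dt}u(x_i(t),t)\Big|\le\|\pa_tu\|_{L^\infty}+L|v_i|\le R+L|w_i|.
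\]
Proposition \ref{prop:force} then gives
\[
\frac{\e_N}2\frac d{dt}E^2+\gamma E^2\le\e_NLE^2+(MD+\e_NR)E.
\]
Put $H:=\e_NE^2+D^2$. By Proposition \ref{prop:dens} and Young's inequality,
\[
H'+2\gamma E^2\le2LH+2\big((M+1)D+\e_NR\big)E\le2LH+\gamma E^2+\frac2\gamma\big((M+1)^2D^2+\e_N^2R^2\big).
\]
Thus $H'+\gamma E^2\le\lambda H+2R^2\e_N^2/\gamma$. Gr\"onwall's lemma, applied to $H(t)+\gamma\int_0^tE^2\,ds$, gives \eqref{stab2}.

If $E^2(0)+D(0)\le C_0\e_N$, the right-hand side of \eqref{stab2} is at most $e^{\lambda T}(C_0+C_0^2+2R^2T/\gamma)\e_N^2$, and the stated rates follow. If also $\e_N\to0$, then $E$ and $D$ tend to zero uniformly on $[0,T]$, and the argument of Section \ref{sec:conv} gives \eqref{conv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS08} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

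\bibitem{BH77} W. Braun and K. Hepp, The Vlasov dynamics and its fluctuations in the $1/N$ limit of interacting classical particles, Comm. Math. Phys. 56 (1977), 101--113.

\bibitem{CC21} J. A. Carrillo and Y.-P. Choi, Mean-field limits: from particle descriptions to macroscopic equations, Arch. Ration. Mech. Anal. 241 (2021), 1529--1573. Statement numbers refer to arXiv:2007.16025v1.

\bibitem{CCJ21} J. A. Carrillo, Y.-P. Choi and J. Jung, Quantifying the hydrodynamic limit of Vlasov-type equations with alignment and nonlocal forces, arXiv:2007.04613.

\bibitem{CCT26} J. A. Carrillo, Y.-P. Choi and E. Tadmor, Lagrangian formulation and Eulerian closure in alignment dynamics, arXiv:2604.10253.

\bibitem{CG22} J. A. Carrillo and D. G\'omez-Castro, Interpreting systems of continuity equations in spaces of probability measures through PDE duality, arXiv:2206.03968.

\bibitem{C21} Y.-P. Choi, Large friction limit of pressureless Euler equations with nonlocal forces, arXiv:2002.01691.

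\bibitem{CS07} F. Cucker and S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{D79} R. L. Dobrushin, Vlasov equations, Funct. Anal. Appl. 13 (1979), 115--123.

\bibitem{DGMS21} C. D\"ull, P. Gwiazda, A. Marciniak-Czochra and J. Skrzeczkowski, Measure differential equation with a nonlinear growth/decay term, arXiv:2109.14987.

\bibitem{FS15} R. C. Fetecau and W. Sun, First-order aggregation models and zero inertia limits, arXiv:1410.7095.

\bibitem{FST16} R. C. Fetecau, W. Sun and C. Tan, First-order aggregation models with alignment, arXiv:1505.07316.

\bibitem{FK19} A. Figalli and M.-J. Kang, A rigorous derivation from the kinetic Cucker--Smale model to the pressureless Euler system with nonlocal alignment, Anal. PDE 12 (2019), 843--866.

\bibitem{HL09} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker--Smale flocking dynamics and mean-field limit, Commun. Math. Sci. 7 (2009), 297--325.

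\bibitem{HT08} S.-Y. Ha and E. Tadmor, From particle to kinetic and hydrodynamic descriptions of flocking, Kinet. Relat. Models 1 (2008), 415--435.

\bibitem{Se17} C. Seis, A quantitative theory for the continuity equation, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 1837--1850.

\bibitem{S20} S. Serfaty, Mean field limit for Coulomb-type flows, with an appendix by M. Duerinckx and S. Serfaty, Duke Math. J. 169 (2020), 2887--2935.

\bibitem{Sh21} R. Shvydkoy, \emph{Dynamics and Analysis of Alignment Models of Collective Behavior}, Birkh\"auser, 2021.

\end{thebibliography}

\end{document}
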